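# A short proof of the combined mean-field and quasineutral limit for Vlasov–Poisson

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffin-Pickering and Iacobelli derived the kinetic incompressible Euler system from $N$ extended Coulomb charges. We give a short proof that compares the particle flow directly with the flow of the analytic solution. It consists of one kernel estimate, one Gronwall inequality and a continuity argument. It uses no regularised kinetic equation, no conservation of energy, and neither Loeper's inequality nor the Batt–Rein estimates. It also gives better exponents. An appendix proves the classical analytic input, Grenier's theorem, for bounded velocities.

## 1. Setting and results

### 1.1 Notation

The phase space is $\mathbb T^d\times\mathbb R^d$, with $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $d\in\{2,3\}$ unless stated otherwise. We write $\rho[\mu]$ for the spatial marginal of $\mu$, $\#$ for push-forward, and $W_p$ for the Wasserstein distances.

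The periodic Coulomb field $K$ is the gradient field with $\nabla\cdot K=\delta_0-1$. It is odd and smooth away from $0$, and
$$|K(x)|\le C|x|^{1-d},\qquad |\nabla K(x)|\le C|x|^{-d}.\tag{1}$$

Fix a smooth radial probability density $\chi$ supported in the unit ball, and put $\chi_r=r^{-d}\chi(\cdot/r)$. The particles obey
$$\dot x_i=v_i,\qquad \dot v_i=\frac1{N\varepsilon^2}\sum_{j\ne i}(\chi_r*\chi_r*K)(x_i-x_j).\tag{2}$$
Their empirical measure is $\mu^N_t=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}$. The parameters $\varepsilon=\varepsilon_N$ and $r=r_N$ tend to $0$.

For $r\ge0$, an **$r$-solution** is a curve of probability measures $\mu_t=\Phi_t\#\mu_0$, where $\Phi_t=(X_t,V_t)$ is the flow of
$$\dot X=V,\qquad \dot V=\varepsilon^{-2}(K*\sigma_t)(X),\qquad \sigma_t=\chi_r*\chi_r*\rho[\mu_t],$$
and the *charge density* $\sigma$ is bounded. Since $\chi_r*\chi_r*K$ vanishes at $0$, $\mu^N$ is an $r$-solution.

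For $r=0$ we set $\sigma_t=\rho[\mu_t]$. The $0$-solutions are the solutions with bounded density of the Vlasov–Poisson system
$$\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=\varepsilon^{-2}K*\rho[f].\tag{VP}$$
Their flows are well defined, because the field is log-Lipschitz by Lemma 3 below.

The limit system is
$$\partial_tg+v\cdot\nabla_xg-\nabla_xU\cdot\nabla_vg=0,\qquad \rho[g]=1.\tag{KIE}$$
Let $j=\int vg\,dv$, and let $Q$ be the orthogonal projection onto gradient fields. The plasma oscillations are described by the corrector
$$R_\varepsilon=\tfrac1i\big(d_+e^{it/\varepsilon}-d_-e^{-it/\varepsilon}\big),$$
where $d_\pm$ are gradient fields satisfying
$$\nabla\cdot(\partial_td_\pm+j\cdot\nabla d_\pm)=0,\qquad d_\pm(0)=\tfrac12\lim_{\varepsilon\to0}\big(\varepsilon E_\varepsilon(0)\pm iQj_\varepsilon(0)\big).\tag{3}$$
Here $E_\varepsilon(0)$ and $j_\varepsilon(0)$ are the initial field and current. The filtered measure $\tilde\mu_t$ is the image of $\mu_t$ under $(x,v)\mapsto(x,v-R_\varepsilon(t,x))$.

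### 1.2 The theorem

As in [GI], the starting point is Grenier's theorem [Gr] for data $g_{0,\varepsilon}\to g_0$ that are uniformly analytic in $x$. We use only its conclusion:

> **(G)** On some interval $[0,T]$ there are solutions $g_\varepsilon$ of (VP) with data $g_{0,\varepsilon}$, a weak solution $g$ of (KIE), and a constant $B$ such that
> $$\|\rho[g_\varepsilon]\|_\infty\le B,\qquad \|\nabla_xR_\varepsilon\|_\infty\le B,\qquad \sup_{t\le T}W_1(\tilde g_\varepsilon(t),g(t))\to0.$$

This statement involves neither particles nor rough data. The proof in [GI] takes it from [HI, Proposition 1.5 and §4]. Its hypotheses are discussed in §1.4 and the appendix.

The following is the main theorem of [GI] (Theorem 1.8 there), with weaker smallness assumptions and no energy bound.

**Theorem 1.** *Let $g_{0,\varepsilon}$, $g$, $T$ be as in (G). Let $\gamma,\eta,C_0>0$ and $\zeta\ge\max(\gamma,2)$. There is a constant $A$ with the following property. Suppose that the probability densities $f_{0,\varepsilon}$ and the particles satisfy*
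$$f_{0,\varepsilon}\le C_0,\qquad f_{0,\varepsilon}(x,v)=0\ \text{ for }|v|>\varepsilon^{-\gamma},\tag{H1}$$
$$W_2(f_{0,\varepsilon},g_{0,\varepsilon})\le\exp(-A\varepsilon^{-2-d\zeta}),\tag{H2}$$
$$r\le\exp(-A\varepsilon^{-2-d\zeta}),\tag{H3}$$
$$W_2(\mu_0^N,f_{0,\varepsilon})=O\big(\varepsilon^{-\gamma}r^{1+d/2+\eta/2}\big).\tag{H4}$$
*Then*
$$\lim_{N\to\infty}\ \sup_{t\le T}W_1(\tilde\mu^N_t,g(t))=0.$$
*If also $\|\rho[g_\varepsilon]-1\|_\infty\le B\varepsilon$, as holds for the solutions in the appendix, then $\zeta\ge\max(\gamma,1)$ suffices.*

The same argument recovers the part of [GI] that does not depend on analyticity. Let $\zeta_0$ be the exponent used there: $\max(\gamma,\delta)$ with any $\delta>2$ if $d=2$, and $\max(\gamma,38/3)$ if $d=3$.

**Theorem 2.** *Fix any $T>0$. Assume (H1), (H3) and (H4), with $\zeta=\zeta_0$ and $A$ large. Assume that the energies $\frac12\int|v|^2f_{0,\varepsilon}+\frac{\varepsilon^2}2\int|E_\varepsilon(0)|^2$ are bounded. Let $f_\varepsilon$ solve (VP) with datum $f_{0,\varepsilon}$. Then $\sup_{t\le T}W_2(\mu^N_t,f_\varepsilon(t))\to0$.*

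Theorem 2 quotes the support bounds of [HI]. Theorem 1 uses neither those bounds nor Theorem 2. Section 4 covers the companion results of [GI] for random data and for $d=1$.

### 1.3 Previous work and what is new

Han-Kwan and Iacobelli [HI] extended Grenier's theorem to doubly exponentially small rough perturbations. Lazarovici [La] proved the mean-field limit for (2) at fixed $\varepsilon$. The proof in [GI] combines these along the chain
$$\mu^N\ \to\ f_{\varepsilon,r}\ \to\ f_\varepsilon\ \to\ g_\varepsilon\ \to\ g,$$
where $f_{\varepsilon,r}$ solves a mollified Vlasov equation. Each of the first three arrows is a separate stability estimate based on Loeper's $H^{-1}$–$W_2$ inequality [Lo]. They need a priori density bounds for $f_{\varepsilon,r}$ and $f_\varepsilon$. These come from conservation of energy and, for $d=3$, from the Batt–Rein analysis of trajectories [BR].

Iacobelli [Ia] later allowed singly exponential perturbations in the third arrow, and [GI2] treats ions. These works keep the scheme of a priori density bounds followed by Wasserstein stability; see the surveys [GI3, Ia2]. I know of no other proof of the theorem. The modulated energy method [Ro] treats monokinetic limits, and the cut-off-free result [DJ] concerns fixed $\varepsilon$.

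Our chain is $\mu^N\to g_\varepsilon\to g$. Two observations make this possible.

1. Hypothesis (H4) provides a coupling that moves all but mass $r^d$ by much less than $r$. Closeness of this kind controls the field and the charge density *pointwise*, by elementary estimates.
2. The density bound need not be known in advance. It makes the particle flow uniformly close to the analytic flow. This bounds the velocities, and Liouville's theorem then returns a better density bound.

The argument also lowers the exponent $38/3$ to $2$, or to $1$ under the last condition of Theorem 1. For random data, it enlarges the range $r\ge N^{-1/(d(d+2))+\alpha}$ of [GI] to $r\ge N^{-1/(2d)+\alpha}$.

Several ingredients are borrowed. Lemma 3 adapts the classical log-Lipschitz estimate to a variant of the Prokhorov distance. Uniform comparison of trajectories appears in [HJ, LP]. The gain of a square root in Lemma 4 appears in [La, LP, HM]. Bounding a mollified empirical density by comparison with a bounded density appears in [La].

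### 1.4 How the statement in [GI] is read

- The size of the perturbation is misprinted there. It should read $\exp(-\exp(C\varepsilon^{-2-d\zeta_0}))$, which implies (H2) for small $\varepsilon$.
- The statement says "fix $T>0$", but the quasineutral limit it invokes is local in time. So $T$ must lie in Grenier's interval, as it does here.
- The datum $g(0)$ is $g_0$ filtered at time $0$. It equals $g_0$ when the initial current is divergence-free.
- Positions are compared there by Euclidean distance in the unit cube. This only strengthens the hypotheses. The conclusion is unchanged, since $\rho[g]=1$ gives mass $O(h)$ to the $h$-neighbourhood of the boundary.
- The analytic class is described there by a bound on $(1+|v|^2)$ times an analytic norm of $g_{0,\varepsilon}(\cdot,v)$. A neutrality condition, implicit in the limit (3), is also needed; see Remark 8.

The appendix proves (G) for analytic data with uniformly bounded velocities and density $1+O(\varepsilon)$. For analytic data with unbounded velocities I have not reproved (G), and Theorem 1 relies on the same quoted input as [GI]. In either case, Theorem 2 shows that under the printed hypotheses the particles have the filtered limit $g$ exactly when $f_\varepsilon$ does. The latter assertion is the one [GI] cites from [HI, Theorem 1.7].

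## 2. Comparing the flows

Call two probability measures **$h$-close** if they are the laws of random variables $Z,Z'$ with
$$\mathbb P(|Z-Z'|>h)\le h^d.$$
We use this both on $\mathbb T^d$ and on phase space. By Chebyshev's inequality,
$$W_2(\mu,\nu)^2\le h^{d+2}\quad\Longrightarrow\quad \mu\text{ and }\nu\text{ are $h$-close}.\tag{4}$$

**Lemma 3.** *Let $h>0$, and let $\sigma,\sigma'\le M$ be $h$-close probability densities on $\mathbb T^d$. If $|x-x'|\le h$, then*
$$|K*\sigma(x)-K*\sigma'(x')|\le CMh\log(2+1/h),$$
*where $C$ depends only on $d$.*

*Proof.* Note that $M\ge1$. Take $Z,Z'$ as in the definition, and put $Y=x-Z$ and $Y'=x'-Z'$. Both have density at most $M$. It suffices to bound $\mathbb E|K(Y)-K(Y')|$. Let
$$\Omega=\{|Y-Y'|\le2h,\ |Y|\ge4h\}.$$

On $\Omega$, the segment from $Y$ to $Y'$ stays at distance at least $|Y|/2$ from $0$. By (1), this event contributes at most
$$CMh\int_{\mathbb T^d\cap\{|y|\ge4h\}}|y|^{-d}\,dy\le CMh\log(2+1/h).$$

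The complement has probability at most $h^d+CMh^d$. Splitting according to whether $|Y|\le h$ gives
$$\mathbb E\big[|K(Y)|\mathbf 1_{\Omega^c}\big]\le CM\int_{|y|\le h}|y|^{1-d}\,dy+Ch^{1-d}\,\mathbb P(\Omega^c)\le CMh.$$
The same bound holds for $Y'$. ∎

**Lemma 4.** *Let $0<\varepsilon\le1$, $0<h\le\frac12$ and $|r-r'|\le h$. Let $\mu$ be an $r$-solution and $\mu'$ an $r'$-solution on $[0,\tau]$, with flows $\Phi,\Phi'$ and charge densities at most $M$. If $\mu_0$ and $\mu'_0$ are $h$-close, then*
$$|\Phi_t(z)-\Phi'_t(z')|\le h\,e^{(t+2)\lambda}\qquad\text{for }|z-z'|\le h,\ t\le\tau,$$
*where $\lambda=C_d\,\varepsilon^{-1}\sqrt{M|\log h|}\ge1$.*

*Proof.* Put
$$D(t)=2h+\sup_{|z-z'|\le h}|X_t(z)-X'_t(z')|.$$
Let $(Z,Z')$ witness the closeness of $\mu_0$ and $\mu_0'$. Let $\xi$ be independent of it with density $\chi*\chi$, so that $|\xi|\le2$. The variables $X_t(Z)+r\xi$ and $X'_t(Z')+r'\xi$ have densities $\sigma_t$ and $\sigma'_t$. They differ by at most $D(t)$, except with probability at most $h^d\le D(t)^d$. Thus $\sigma_t$ and $\sigma'_t$ are $D(t)$-close.

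Lemma 3 at scale $D(t)\ge h$ now gives, for $|z-z'|\le h$,
$$|\ddot X_t(z)-\ddot X'_t(z')|\le\lambda^2D(t).\tag{5}$$
Integrating twice,
$$D(t)\le3h+ht+\lambda^2\int_0^t(t-t')D(t')\,dt'.$$
The function $3he^{\lambda t}$ satisfies the reverse inequality, so $D(t)\le3he^{\lambda t}$ by Gronwall's lemma. Integrating (5) once bounds the difference of the velocities by $3h\lambda e^{\lambda t}$. Finally, $6\lambda\le e^{2\lambda}$. ∎

**Proposition 5.** *Given $T,C_0>0$ and $\beta\in(0,1]$, there are constants $\Lambda\ge1$ and $C$ with the following property. Let $0<\varepsilon\le1$, $P\ge1$ and*
$$0<r\le s\le\exp(-\Lambda\varepsilon^{-2}P^d).$$
*Let $\mu$ be the empirical measure of (2). Let $\nu$ solve (VP) on $[0,T]$, with flow $\Psi$ and with $\rho[\nu]\le C_0P^d$. Assume that:*

1. *$W_2(\mu_0,\nu_0)^2\le s^{d+2}$;*
2. *$\mu_0$ is $r^{1+\beta}$-close to a probability density $f_0\le C_0$;*
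3. *$\Psi_t\#f_0$ is supported in $\{|v|\le P\}$ for $t\le T$.*

*Then $\sup_{t\le T}W_2(\mu_t,\nu_t)\le C\sqrt s$.*

*Proof.* Let $\Phi=(X,V)$ and $\sigma$ be the flow and charge density of $\mu$. Put $M=C_1P^d$, where $C_1\ge C_0$ depends only on $d,\chi,C_0$ and is chosen in Step 2.

For every $h\le s$, the rate in Lemma 4 satisfies $\lambda\le C_d\sqrt{C_1/\Lambda}\,|\log h|$. Choose $\Lambda$ so large that
$$h\,e^{(T+2)\lambda}\le h^{1-\beta/2}\qquad\text{for all }0<h\le s.\tag{6}$$

*Step 1: the density bound controls the flows.* Suppose $\sigma\le M$ on $[0,\tau]$. By (4), Lemma 4 applies to the pair $(\mu,\nu)$ with $h=s$. It also applies to the pair $(\mu,\mu)$ with $h=r^{1+\beta}$. Using (6) and $(1+\beta)(1-\beta/2)\ge1$, we get for $t\le\tau$
$$|\Phi_t(z)-\Psi_t(z')|\le\sqrt s\qquad\text{if }|z-z'|\le s,\tag{7}$$
$$|\Phi_t(z)-\Phi_t(z')|\le r\qquad\text{if }|z-z'|\le r^{1+\beta}.\tag{8}$$

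*Step 2: the flows control the density.* Suppose (7) and (8) hold at time $t$. The smooth flow $\Phi_t$ preserves volume, so $\Phi_t\#f_0\le C_0$. By assumption 3 and (7) with $z=z'$, this density is supported in $\{|v|\le2P\}$. Hence
$$\rho[\Phi_t\#f_0]\le C_0(4P)^d.$$
Let $Z\sim\mu_0$ and $Z'\sim f_0$ witness assumption 2. By (8), for every $x$,
$$\begin{aligned}
\sigma_t(x)&\le\|\chi\|_\infty r^{-d}\,\mathbb P\big(|X_t(Z)-x|\le2r\big)\\
&\le\|\chi\|_\infty r^{-d}\Big(\mathbb P\big(|X_t(Z')-x|\le3r\big)+r^d\Big)\le C_2P^d,
\end{aligned}$$
where $C_2=\|\chi\|_\infty(24^dC_0+1)$. Take $C_1=\max(C_0,2C_2)$. Then $\sigma_t\le M/2$.

*Step 3: conclusion.* At $t=0$, (7) and (8) are trivial, so $\sigma_0\le M/2$. The function $t\mapsto\|\sigma_t\|_\infty$ is continuous, since $\sigma_t$ is a finite sum of moving smooth bumps. If it reached $M$ at a first time $\tau\le T$, Steps 1 and 2 would give $\|\sigma_\tau\|_\infty\le M/2$, a contradiction. Hence $\sigma\le M$ and (7) hold on $[0,T]$.

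Both force fields are bounded by $\varepsilon^{-2}\|K\|_1M\le C|\log s|$. So for *all* $z,z'$,
$$|\Phi_t(z)-\Psi_t(z')|\le|z-z'|+C|\log s|.$$
Transport an optimal coupling of $\mu_0$ and $\nu_0$ by the two flows. Use (7) where $|z-z'|\le s$. Use the last bound on the remaining set, whose mass is at most $s^d$. This gives
$$W_2(\mu_t,\nu_t)\le\sqrt s+s^{1+d/2}+Cs^{d/2}|\log s|\le C\sqrt s.\qquad∎$$

## 3. Proofs of the theorems

**Proof of Theorem 1.** We apply Proposition 5 with $\nu=g_\varepsilon$ and $f_0=f_{0,\varepsilon}$, after enlarging $C_0$ so that $C_0\ge B$. Set
$$\beta=\min\Big(1,\frac\eta{2d+4}\Big),\qquad P=(2+TB\|K\|_1)\,\varepsilon^{-\zeta},\qquad s=\exp(-\Lambda\varepsilon^{-2}P^d).$$
Choose the constant $A$ so that $\exp(-A\varepsilon^{-2-d\zeta})\le s^{d+2}$. In particular $r\le s$. We check the three assumptions for large $N$.

*Assumption 3.* The field of $g_\varepsilon$ is at most $B\|K\|_1\varepsilon^{-2}$. Its flow therefore maps $\{|v|\le\varepsilon^{-\gamma}+1\}$ into $\{|v|\le P\}$ for $t\le T$. If $\|\rho[g_\varepsilon]-1\|_\infty\le B\varepsilon$, the field is at most $B\|K\|_1\varepsilon^{-1}$, because $\int K=0$. In that case $\zeta\ge\max(\gamma,1)$ is enough.

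*Assumption 2.* By (H3), $\varepsilon^{-2\gamma}\le|\log r|$. So (H4) gives
$$W_2(\mu^N_0,f_{0,\varepsilon})^2\le C|\log r|\,r^{d+2+\eta}\le r^{(1+\beta)(d+2)},\tag{9}$$
and (4) applies.

*Assumption 1.* By (9), (H2) and (H3),
$$W_2(\mu^N_0,g_{0,\varepsilon})\le r+s^{d+2}\le2s^{d+2}\le s^{(d+2)/2}.$$

Hence $W_2(\mu^N_t,g_\varepsilon(t))\le C\sqrt s$ on $[0,T]$. The filtering map is $(1+B)$-Lipschitz, so
$$\sup_{t\le T}W_1(\tilde\mu^N_t,g(t))\le C(1+B)\sqrt s+\sup_{t\le T}W_1(\tilde g_\varepsilon(t),g(t))\longrightarrow0.\qquad∎$$

**Proof of Theorem 2.** Under (H1) and the energy bound, [HI, §§3.2–3.3] shows that $f_\varepsilon(t)$ is supported in $\{|v|\le P\}$ for $t\le T$, with $P=C_T\varepsilon^{-\zeta_0}$. In particular $\rho[f_\varepsilon]\le CP^d$. Apply Proposition 5 with $\nu=f_\varepsilon$ and $f_0=f_{0,\varepsilon}$, choosing $\beta,s,A$ as above. Assumption 3 is the support bound. Assumptions 1 and 2 follow from (9). ∎

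## 4. The companion results

### 4.1 Random initial data

**Corollary 6.** *Fix $\alpha>0$. In Theorem 1, replace (H4) by the assumption that the particles are independent samples from $f_{0,\varepsilon}$ and that $r\ge N^{-1/(2d)+\alpha}$. If $A$ is large enough, the conclusion holds almost surely.*

This contains [GI, Theorem 1.10].

*Proof.* Choose $\beta,\kappa\in(0,1)$ such that $r^{1+\beta}\ge N^{-\kappa/(2d)}$. Partition phase space into cubes of side $\ell$, where $1/\ell=\lceil\sqrt{2d}\,N^{\kappa/(2d)}\rceil$. Their diameter is at most $r^{1+\beta}$. Let $m$ be the number of cubes meeting $\{|v|\le\varepsilon^{-\gamma}\}$. By (H3), $\varepsilon^{-1}\le\log N$, so
$$N^\kappa\le m\le CN^\kappa(\log N)^{d\gamma}.$$

Consider the following two events.

- Every cube contains at most $2C_0N\ell^{2d}$ particles. By Chernoff's bound, this fails with probability at most $m\exp(-C_0N\ell^{2d}/3)$.
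- Every union $S$ of the $m$ cubes satisfies $\mu_0^N(S)-f_{0,\varepsilon}(S)\le\sqrt{m/N}$. By Hoeffding's inequality, this fails with probability at most $2^me^{-2m}$.

Both bounds are summable in $N$. Almost surely, both events therefore hold for all large $N$.

Let $f_0$ be obtained by spreading the mass of each particle uniformly over its cube. By the first event, $f_0\le2C_0$. Moreover, $f_0$ is $r^{1+\beta}$-close to $\mu_0^N$ and supported in $\{|v|\le\varepsilon^{-\gamma}+1\}$. This gives assumptions 2 and 3 of Proposition 5, with $2C_0$ in place of $C_0$.

By the second event, all but mass $\sqrt{m/N}$ of $\mu_0^N$ can be matched with $f_{0,\varepsilon}$ inside the cubes. Hence, for some $c=c(d,\kappa)>0$ and large $N$,
$$W_2(\mu_0^N,f_{0,\varepsilon})^2\le N^{-\kappa/d}+C\varepsilon^{-2\gamma}\sqrt{m/N}\le N^{-2c}.\tag{10}$$
For $A$ large we have $N^{-c}\le r^c\le s^{d+2}$. With (H2), this gives assumption 1. Conclude as in Theorem 1. ∎

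### 4.2 Dimension one

Here no mollification is needed, and we recall Hauray's argument [Ha]. The kernel is $K(x)=\frac12-x$ on $(0,1)$, with $K(0)=0$. Thus
$$|K(x)-K(y)|\le|x-y|+\mathbf 1_{\{|y|\le|x-y|\}}.$$

Let $X_t$ be a uniformly chosen particle and $Y_t$ a characteristic of $g_\varepsilon$, with initial states coupled optimally for $W_1$. Let $(X',Y')$ be an independent copy, and put $D=\mathbb E|X-Y|$. By symmetry and $\rho[g_\varepsilon]\le B$,
$$\begin{aligned}
\varepsilon^2\,\mathbb E|\ddot X-\ddot Y|&\le\mathbb E|K(X-X')-K(Y-Y')|\\
&\le2D+2\,\mathbb P\big(|Y-Y'|\le2|X-Y|\big)\le(2+8B)D.
\end{aligned}$$
Integrating as in Lemma 4, with $\lambda=\sqrt{2+8B}/\varepsilon$, gives
$$W_1(\mu^N_t,g_\varepsilon(t))\le2\lambda e^{\lambda t}\,W_1(\mu^N_0,g_{0,\varepsilon}).$$

By (G), the filtered limit holds whenever $W_1(\mu^N_0,f_{0,\varepsilon})$ and $W_1(f_{0,\varepsilon},g_{0,\varepsilon})$ are $O(e^{-A/\varepsilon})$ with $A>T\sqrt{2+8B}$. This is [GI, Theorem 1.7].

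The proof of (10) also works for $d=1$, and it uses no bound on $\|f_{0,\varepsilon}\|_\infty$. For independent samples from data with bounded velocities, the condition on $\mu_0^N$ therefore holds almost surely when $\varepsilon\ge A'/\log N$ with $A'$ large. This is [GI, Theorem 1.9].

## Appendix. Grenier's theorem

We use Grenier's decomposition into fluids and the filtering method of [Gr, Sc]. Let $d\ge1$, and write $\|\phi\|_a=\sum_{k\in\mathbb Z^d}e^{a|k|}|\hat\phi(k)|$.

**Theorem 7 (Grenier).** *Let $g_{0,\varepsilon}$ be probability densities vanishing for $|v|>L$. Suppose that, for some $a_0>0$,*
$$\sup_v\|g_{0,\varepsilon}(\cdot,v)\|_{2a_0}\le C,\qquad \|\rho[g_{0,\varepsilon}]-1\|_{2a_0}\le C\varepsilon.$$
*Suppose also that $g_{0,\varepsilon}$ and $\varepsilon E_\varepsilon(0)$ converge in distributions. Then (G) holds, with $\|\rho[g_\varepsilon]-1\|_\infty\le B\varepsilon$.*

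We use the abstract Cauchy–Kovalevskaya theorem [Ni] in the following form. Let $(\mathcal B_a)_{0<a\le a_0}$ be Banach spaces with $\mathcal B_a\subset\mathcal B_{a'}$ and $\|\cdot\|_{a'}\le\|\cdot\|_a$ for $a'<a$. Let $\mathcal N:\mathbb R\times\mathcal B_a\to\mathcal B_{a'}$ be continuous with $\mathcal N(t,0)=0$. Suppose that, for every $D$,
$$\|\mathcal N(t,Y)-\mathcal N(t,Y')\|_{a'}\le\frac{C_D}{a-a'}\|Y-Y'\|_a\qquad\text{if }\|Y\|_a,\|Y'\|_a\le2D.\tag{11}$$
If $\|Y(0)\|_{a_0}\le D$, then $\dot Y=\mathcal N(t,Y)$ has a solution with $\|Y\|_{a_0/2}\le2D$ on an interval depending only on $a_0,D,C_D$. Solutions bounded in some $\mathcal B_a$ are determined by their initial data.

*Proof of Theorem 7.*

*Step 1: uniform existence.* Label the fluids by their initial velocity $\theta\in\Theta=\{|\theta|\le L\}$. The unknowns are densities $n(t,x,\theta)$, velocities $w(t,x,\theta)$, and gradient fields $b(t,x)$ and $F(t,x)$. Put
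$$u=w+b,\qquad S=\int n\,u\otimes u\,d\theta,\qquad H=Q\big[(\nabla\cdot F)F-\nabla\cdot S\big],$$
and consider
$$\begin{aligned}
\partial_tn&=-\nabla\cdot(nu),&\qquad\partial_tw&=-u\cdot\nabla u-H,\\
\partial_tb&=F/\varepsilon+H,&\partial_tF&=-b/\varepsilon.
\end{aligned}\tag{12}$$
The initial data are $n=g_{0,\varepsilon}$, $b=Qj_\varepsilon(0)$, $F=\varepsilon E_\varepsilon(0)$ and $w=\theta-b$.

With $\omega=e^{it/\varepsilon}(b+iF)$, the last two equations become $\partial_t\omega=e^{it/\varepsilon}H$. So for $Y=(n,w,\omega)$ the system reads
$$\partial_tY=\mathcal N(t/\varepsilon,Y).$$
Here $\mathcal N(\tau,Y)$ does not depend on $\varepsilon$. It is a trigonometric polynomial in $\tau$ and a polynomial in $Y$. It is affine in $n$, and each term contains one $x$-derivative.

Define $\mathcal B_a$ by the norm $\|\cdot\|_a$, measuring the Fourier coefficients of $n$ in $L^\infty(\Theta)$ and those of $w$ in $W^{1,\infty}(\Theta)$. Products, $Q$ and $\int d\theta$ are bounded in these norms, and $\|\nabla\phi\|_{a'}\le C\|\phi\|_a/(a-a')$. Thus (11) holds uniformly in $\varepsilon$. The data are bounded in $\mathcal B_{a_0}$. We obtain solutions $Y_\varepsilon$, bounded in $\mathcal B_{a_0/2}$, on a common interval $[0,T]$.

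*Step 2: these solve (VP).* From (12), $\partial_tu+u\cdot\nabla u=F/\varepsilon$. So $\rho_\varepsilon=\int n\,d\theta$ and $j_\varepsilon=\int nu\,d\theta$ satisfy
$$\partial_t\rho_\varepsilon=-\nabla\cdot j_\varepsilon,\qquad \partial_tj_\varepsilon=-\nabla\cdot S+\rho_\varepsilon F/\varepsilon.$$
Therefore $p=\rho_\varepsilon-1-\varepsilon\nabla\cdot F$ and $q=Qj_\varepsilon-b$ solve
$$\partial_tp=-\nabla\cdot q,\qquad \partial_tq=\varepsilon^{-1}Q(pF),$$
with zero data. For fixed $\varepsilon$ this linear system satisfies (11), so $p=q=0$. Hence $\rho_\varepsilon=1+O(\varepsilon)$ and $F/\varepsilon=\varepsilon^{-2}K*\rho_\varepsilon$.

The integral curves of $u(\cdot,\cdot,\theta)$ are the characteristics with initial velocity $\theta$, and they transport $n(\cdot,\cdot,\theta)$. Thus $g_\varepsilon=\int n\,\delta_{v=u}\,d\theta$ solves (VP) with datum $g_{0,\varepsilon}$.

*Step 3: averaging.* The derivatives $\partial_tY_\varepsilon$ are bounded in $\mathcal B_{a_0/4}$. Apply the Arzelà–Ascoli theorem to each Fourier coefficient. Along a subsequence, $w_\varepsilon\to w$ and $\omega_\varepsilon\to\omega$ uniformly with all their $x$-derivatives, and $n_\varepsilon(t)\to n(t)$ weakly-$*$, uniformly in $t$.

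Since $\mathcal N$ is affine in $n$, we can pass to the limit in the time-integrated equation. The Riemann–Lebesgue lemma removes the nonzero harmonics in $\tau$. So the limit solves $\partial_tY=\langle\mathcal N\rangle(Y)$, where $\langle\cdot\rangle$ is the mean over $\tau$. This equation also satisfies (11). Its initial datum is fixed by the hypotheses, and $Y$ is bounded in $\mathcal B_{a_0/2}$. By uniqueness, the whole family converges.

Now $b=\operatorname{Re}(e^{-i\tau}\omega)$ has mean zero in $\tau$. Both $b\cdot\nabla b=\frac12\nabla|b|^2$ and $H$ are gradients independent of $\theta$. The limit therefore satisfies
$$\partial_tn+\nabla\cdot(nw)=0,\qquad \partial_tw+w\cdot\nabla w=-\nabla U,\qquad \int n\,d\theta=1.$$
Hence $g=\int n\,\delta_{v=w}\,d\theta$ solves (KIE), and $j=\int nw\,d\theta$ is divergence-free.

Only the terms of $H$ that are linear in $(b,F)$ contribute to $\langle e^{i\tau}H\rangle$. Since $\langle e^{i\tau}b\rangle=\omega/2$,
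$$\partial_t\omega=-\tfrac12Q\,\nabla\cdot(j\otimes\omega+\omega\otimes j)=-Q(j\cdot\nabla\omega).$$
The second equality follows by taking divergences. Thus $d_+=i\bar\omega/2$ and $d_-=-i\omega/2$ satisfy (3). The corrector $R_\varepsilon=\operatorname{Re}(e^{-it/\varepsilon}\omega)$ is uniformly Lipschitz in $x$.

Finally, $\tilde g_\varepsilon(t)$ is the image of the probability measure $n_\varepsilon(t)\,dx\,d\theta$ under
$$(x,\theta)\mapsto(x,\ w_\varepsilon+b_\varepsilon-R_\varepsilon).$$
These maps converge uniformly to the Lipschitz map $(x,\theta)\mapsto(x,w)$. The measures converge weakly on a compact set, hence in $W_1$, uniformly in $t$. This proves (G). ∎

**Remark 8 (a neutrality condition is needed).** Bounded energy and a distributional limit in (3) cannot replace the second bound in Theorem 7.

Let $\phi(v)$ be a smooth even probability density supported in the unit ball. Let $G_\delta$ solve (VP) with parameter $\delta$ and datum $(1+\delta\cos2\pi x_1)\phi(v)$. Let the integer $k=k_\varepsilon$ tend to infinity so slowly that $k\varepsilon e^{k}\to0$. Then
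$$g_\varepsilon(t,x,v)=G_{k\varepsilon}(kt,kx,v)$$
solves (VP) with parameter $\varepsilon$. Its data are uniformly analytic and have bounded energy. Also $\varepsilon E_\varepsilon(0)\rightharpoonup0$ and $j_\varepsilon(0)=0$, so its corrector vanishes.

Apply Theorem 7 to $G_\delta$. It shows that the velocity marginal of $g_\varepsilon(\pi\varepsilon/2)$ tends to the law of $\theta+(2\pi)^{-1}\sin(2\pi x_1)\,\mathbf e_1$, where $\theta\sim\phi$ and $x_1$ is independent and uniform. This law has larger variance than $\phi$. Since $g_\varepsilon(0)\to\phi$, the continuous curves $g_\varepsilon$ cannot converge uniformly in time.
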